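\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\Z{{\mathbf{Z}}}
\def\Y{{\mathbf{Y}}}
\def\Ree{{\mathrm{Re}\,}}
\def\dist{{\mathrm{dist}}}
\newenvironment{stm}[1]{\par\vspace{.1in}\noindent{\bf #1.}\itshape}{\par\vspace{.1in}}
\newcommand{\pf}[1]{\par\vspace{.05in}{\em #1.}}
\begin{document}
\title{Zeros of high energy eigenfunctions of differential operators
of arbitrary order with polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eremenko, Gabrielov and Shapiro found the limit distribution of the complex
zeros of rescaled eigenfunctions of Schr\"odinger operators with polynomial
potentials. We extend their theorem to operators of every order, with boundary
conditions on two rays. The limit is explicit, and it is the same for all lower
order terms unless an arithmetic resonance occurs. Self-adjoint problems on the
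real line are never resonant. In the resonant case the same limit is attained
when one coefficient of the potential avoids a set of Hausdorff dimension zero,
and an example of order four shows that this set can be non-empty.
\end{abstract}

\noindent
{\bf 1. Introduction}
\vspace{.1in}

The simplest problem treated in this paper is
\begin{equation}\label{sa}
(-1)^ky^{(2k)}+P(x)y=\lambda y,\qquad y\in L^2(\R),
\end{equation}
where $P$ is a monic polynomial of even degree $d$. The eigenfunctions $y_n$
are entire, and we ask where the zeros of
$$Y_n(z)=y_n(\lambda_n^{1/d}z)$$
lie when the eigenvalue $\lambda_n$ is large. Let $\mu_n$ be the counting
measure of these zeros divided by $n$. For $k=1$ the limit of $\mu_n$ was found
by Eremenko, Gabrielov and Shapiro \cite{EGS}. Theorem~2 below gives it for
all $k$. Put $N=2k$ and
\begin{equation}\label{I}
I=\int_0^1(1-t^d)^{1/N}dt=\frac{\Gamma(1+1/N)\Gamma(1+1/d)}{\Gamma(1+1/N+1/d)}.
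\end{equation}
The limit measure is carried by the real line and by $d-2$ curves which join
the non-real roots of $z^d=1$ to infinity. On the real line its density is
$$\frac{(1-x^d)^{1/N}}{2I}\quad\mbox{for }|x|<1,\qquad
\cos\frac\pi N\cdot\frac{(x^d-1)^{1/N}}{2I}\quad\mbox{for }|x|>1.$$

The theorem of \cite{EGS} also covers boundary conditions on non-real rays, such
as those of $PT$-symmetric problems, and we work in the same generality. Fix
integers $N,d\geq2$, $1\leq k\leq N-1$, $1\leq\ell\leq d-1$, and consider
\begin{equation}\label{eq}
(-1)^ky^{(N)}+\sum_{j=1}^{N-1}p_jy^{(j)}+Py=\lambda y,\qquad
P(z)=(-1)^\ell(iz)^d+\sum_{j=0}^{d-1}a_jz^j.
\end{equation}
Here $a_j\in\C$, and the $p_j$ are complex polynomials with
$\deg p_j<d(N-j)/N$. Set
$$\kappa=1+\frac dN,\qquad\rho=\frac1N+\frac1d,\qquad
\theta_\pm=-\frac\pi2\pm\frac{\pi(\ell+N/2)}{N+d}.$$
The boundary conditions are
\begin{equation}\label{bc}
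\limsup_{r\to\infty}\kappa r^{-\kappa}\log|y(re^{i\theta_\pm})|
\leq\pm\cos\frac{\pi(k\pm1)}N .
\end{equation}
They exclude the $k$ modes of fastest growth on the ray $\theta_+$, and the
$N-k$ modes of fastest growth on the ray $\theta_-$ (Lemma~6). When $N=2k$ they
say that $y\to0$ on both rays. If also $d=2\ell$ and $p_j=0$, we get (\ref{sa}).
We normalize eigenfunctions by $\sum_{j<N}|y_n^{(j)}(0)|=1$.

\begin{stm}{Theorem A}
{\rm\cite{EGS}} Let $N=2$ and $p_1=0$. Then $n^{-1}\log|Y_n|$ converges in the
sense of distributions to a subharmonic function determined by $d$ and $\ell$.
The convergence is locally uniform off a finite union of closed Stokes lines.
\end{stm}

Hezari \cite{Hezari} studied the related semiclassical problem for real
polynomial potentials, and Giller \cite{Giller} gave asymptotic expansions of
individual zeros. Both papers deal with $N=2$, and we know of no result of this
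kind for (\ref{eq}) with $N>2$. The proof of Theorem~A continues WKB solutions
through canonical regions. For $N>2$ this method meets a well-known obstacle:
Stokes lines cross, and the crossings produce new Stokes lines \cite{BNR}.

We first describe the spectrum. With $I$ as in (\ref{I}), put
$$c=\frac{\pi}{2I\sin(\pi k/N)\sin(\pi\ell/d)}.$$

\begin{stm}{Theorem 1}
The eigenvalues of $(\ref{eq}),(\ref{bc})$ form an infinite discrete set. If they
are arranged by increasing modulus, then $\arg\lambda_n\to0$ and
$\lambda_{n+1}^\rho-\lambda_n^\rho\to c$. All but finitely many eigenspaces are
one-dimensional.
\end{stm}

In particular $\lambda_n^\rho\sim cn$. For $N=2$ this is due to Sibuya
\cite{Sibuya} and Shin \cite{Shin}. For self-adjoint problems finer expansions
are known \cite{HR}. Spectral problems on rays for equations of higher order
also appear in the theory of integrable models \cite{DDT}.

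To describe the limit of the eigenfunctions we need some geometry. Let $Q$ be a
polynomial of degree $d$ with simple zeros, called {\em turning points}. Lengths
and angles will refer to the metric $ds=|Q|^{1/N}|dz|$. It is Euclidean in the
local coordinate $\zeta=\int Q^{1/N}dz$, and has the cone angle $2\pi+2\pi/N$ at
each turning point. Any two points are joined by a unique geodesic. A geodesic is
a broken line which can turn only at turning points, and there it makes angles
at least $\pi$ on both sides. We call it {\em straight} if it has no turning
points in its interior. A tangent direction is {\em positive} if $Q\,dz^N>0$ on
the straight segment issuing in this direction. There are $N$ positive directions
at a regular point and $N+1$ at a turning point, at intervals of $2\pi/N$.

Now take
$$Q=Q_0=(-1)^k\left(1-(-1)^\ell(iz)^d\right).$$
The turning points $v_\pm=-ie^{\pm\pi i\ell/d}$ are joined by a straight
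segment $E_0$ (Lemma~1). Prolong it at $v_\pm$ by the straight rays $E_\pm$ which
make the angle $\pi+\pi/N$ with $E_0$ on both sides. We obtain a geodesic
$G=E_-\cup E_0\cup E_+$, which we orient from $E_-$ to $E_+$. Put
$$\chi=\frac{\pi(k-1)}N\ \mbox{ on }E_-,\qquad\chi=\frac{\pi k}N\ \mbox{ on }E_0,
\qquad\chi=\frac{\pi(k+1)}N\ \mbox{ on }E_+.$$
At $v_\pm$ we take the value of $\chi$ on the piece that follows. Define $f$ on
$G$ by $df=\cos\chi\,ds$, $f(v_-)=0$, and let
\begin{equation}\label{u}
u(z)=\inf\left\{f(w)+\int_\gamma F\right\},\qquad F=\max\Ree(Q_0^{1/N}dz).
\end{equation}
The maximum is over the $N$ values of the root, and the infimum is over all
$w\in G$ and all piecewise smooth curves $\gamma$ from $w$ to $z$.

A geodesic is called {\em incident} if it starts on $G$ at the angle $\chi$ to
$G$, on either side, and has no other point on $G$. When $k=1$ we also call
incident the geodesics disjoint from $G$ which come from infinity parallel to
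$E_-$, and when $k=N-1$, those which come parallel to $E_+$. Every point outside
$G$ lies on an incident geodesic (Lemma~2).

Suppose that an incident geodesic arrives at a turning point $v\notin G$. Its
possible continuations fill a closed angle $2\pi/N$, so one or two of them bisect
the angle between adjacent positive directions. These continuations, followed to
infinity or to the next turning point, are the {\em exceptional lines}. A bounded
exceptional line is called {\em short}. Two unbounded exceptional lines issue from
the end of a short one; the closed sector of angle $2\pi/N$ between them is called
a {\em shadow}. On the exceptional lines we put $\chi=\pi/N$.

Let $E$ be the closed set formed by the exceptional lines and those of
$E_-,E_0,E_+$ on which $\sin\chi\neq0$, and let $\Omega=\C\setminus E$.

Finally, we call $(N,d,k,\ell)$ {\em resonant} if
\begin{equation}\label{res}
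\frac{d(k'+j)}N+\ell'+j\quad\mbox{is an integer not exceeding }d-2
\end{equation}
for some odd $j\geq1$, some $k'\in\{k,N-k\}$ and some $\ell'\in\{\ell,d-\ell\}$.
Short exceptional lines can exist only in the resonant case (Lemma~2). There is no
resonance if $N=2$, if $d\leq4$, if $N$ and $d$ are coprime, or if $N=2k$ and
$|2\ell-d|\leq6$. The last case contains (\ref{sa}). Here is our main result.

\begin{stm}{Theorem 2}
{\rm(a)} If $(N,d,k,\ell)$ is not resonant, then for all $a_j$ and $p_j$
\begin{equation}\label{main}
\frac1n\log|Y_n|\to c\,(u-u(0)),\qquad n\to\infty,
\end{equation}
locally uniformly in $\Omega$, and in $L^1_{\rm loc}(\C)$.

{\rm(b)} In the resonant case, fix the $p_j$ and all $a_j$ except $a_1$. Then the
same conclusion holds for all $a_1\in\C$ outside a set of Hausdorff dimension
zero. For every $a_1$ it holds in the complement of the shadows.
\end{stm}

\begin{stm}{Corollary}
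Whenever $(\ref{main})$ holds in the whole plane, the measures $\mu_n$ converge
weakly to the measure
$$\mu=\frac c\pi\sin\chi\,|Q_0(z)|^{1/N}|dz|\quad\mbox{on }E.$$
\end{stm}

Theorem~A is the case $N=2$ of part (a). One would like to have (a) without
any hypothesis. This is false: in higher order the distribution of zeros can
depend on the lower terms of the potential.

\begin{stm}{Theorem 3}
Let $N=4$, $d=8$, $k=\ell=1$. For the equation $-y^{(4)}-z^8y=\lambda y$, no
subsequence of $\mu_n$ converges to $\mu$.
\end{stm}

Our proofs use WKB solutions only locally, so Stokes lines never have to be
traced. The global information comes from the convexity of limits of
$n^{-1}\log|Y_n|$ in the coordinate $\zeta$. Convexity of this kind was used by
Bergkvist and Rullg\aa rd \cite{BR} for polynomial eigenfunctions of another class
of operators; see also \cite{BB}. For $N=3$, the length $\int F$ of flat geodesics
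appears in the asymptotics of holonomy found by Loftin, Tamburelli and Wolf
\cite{LTW} and by Reid \cite{Reid}. The key step here is Lemma~5, which bounds the
loss of convexity at a turning point. The boundary conditions force equality in
this bound, and this determines the limit on $G$.

\vspace{.2in}
\noindent
{\bf 2. Proofs}
\vspace{.1in}

We start with the geometry. The plane with the metric $ds$ is a complete CAT(0)
space, and we use the standard facts about geodesics in such spaces
\cite[Part II]{BH}. Our polynomials $Q$ have leading coefficients of modulus~$1$,
so near infinity $\zeta$ is asymptotic to a unimodular multiple of
$z^\kappa/\kappa$. This has the following consequences.

On a straight ray, $\arg z$ has a limit $\theta$, the {\em direction} of the ray.
The arc length on it is asymptotic to $|z|^\kappa/\kappa$, and
$\dist(z,|z|e^{i\theta})=o(|z|^\kappa)$. Rays with the same direction are
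eventually parallel, and exactly one geodesic goes from a given point to
infinity in a given direction. On a straight segment far from the origin,
$\arg z$ changes by at most $\pi/\kappa+o(1)$. Therefore:

\vspace{.05in}\noindent
$(*)$ If both arcs between $\theta$ and $\theta'$ exceed $\pi/\kappa$, then all
geodesics joining points with arguments close to $\theta$ and $\theta'$ meet a fixed
compact set. In the limit one obtains a complete geodesic whose ends have the
directions $\theta,\theta'$.
\vspace{.05in}

For real $\alpha$ put $Q_\alpha=(-1)^k(e^{i\alpha}-(-1)^\ell(iz)^d)$.

\begin{stm}{Lemma 1}
{\rm(a)} The turning points of $Q_\alpha$ are the vertices of a convex set $\Pi$,
isometric to a Euclidean regular $d$-gon of circumradius $I$ (a segment if $d=2$).
A geodesic contains at most two turning points. If it contains two, it meets
$\Pi$ only in the chord between them.

{\rm(b)} Let the chord from $e^{i(\psi-\pi m/d)}$ to $e^{i(\psi+\pi m/d)}$, where
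$0<m<d$, be prolonged at both ends with the angles $\pi+\pi/N$. Then the initial and
final ends of the resulting geodesic have the directions
$\psi\mp\pi(m+N/2)/(N+d)$.
\end{stm}

\pf{Proof} (a) The reflection in a line through $0$ and a turning point is an
isometry. So these lines are geodesics, and the sector of the $z$-plane between
two consecutive turning points is convex. The geodesic triangle with vertices at
these two points and $0$ lies in this sector and contains no other turning point.
Hence it is Euclidean, with two sides $I$ and the angle $2\pi/d$ between them. The
$d$ triangles form $\Pi$. Euclidean segments in $\Pi$ are geodesics, so by
uniqueness every geodesic meets $\Pi$ in such a segment, if at all.

(b) The geodesic is symmetric in the line $e^{i\psi}\R$. The region on its right
contains the far part of the ray $\arg z=\psi$, and $m-1$ turning points. If
$\Theta$ is the opening of this region at infinity in the $z$-plane, then the
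Gauss--Bonnet formula gives $\kappa\Theta=\pi+2\pi/N+2\pi(m-1)/N$. \hfill$\Box$
\vspace{.05in}

For $\alpha=0$ we can take $\zeta=\int_0^z(1-(-1)^\ell(it)^d)^{1/N}dt$ on $\Pi$.
Then $\zeta(v_\pm)=Iv_\pm$ and $Q_0dz^N=(-1)^kd\zeta^N$. So $E_0$ has length
$2I\sin(\pi\ell/d)$, and the two directions at the angle $\chi$ to $E_0$ are
positive. On each side of $G$ the directions at the angle $\chi$ to $G$ are
parallel to each other. Thus every incident geodesic starts in a positive
direction. By (b), the rays $E_\pm$ have the directions $\theta_\pm$.

\begin{stm}{Lemma 2}
{\rm(a)} Every point $z\notin G$ lies on an incident geodesic.

{\rm(b)} If there is a short exceptional line, then $(N,d,k,\ell)$ is resonant.
\end{stm}

\pf{Proof} (a) Consider $g(w)=f(w)+\dist(w,z)$ on $G$. Suppose that $g$ attains its
minimum, and let $w$ be a minimum point nearest to $z$. As $f$ is $1$-Lipschitz,
the geodesic $[w,z]$ meets $G$ only at $w$. Let $\chi_1,\chi_2$ be the values of
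$\chi$ before and after $w$. By the first variation formula, $[w,z]$ makes an angle
at least $\chi_2$ with the forward direction of $G$, and at least $\pi-\chi_1$ with
the backward direction. The whole angle on one side of $G$ is $\pi+\chi_2-\chi_1$.
So equality holds, and $[w,z]$ is incident.

If the minimum is not attained, a minimizing sequence tends to an end of $G$ where
$f$ decreases with unit speed. Say, $k=1$ and this is the end of $E_-$. The geodesic
from $z$ in the direction $\theta_-$ does not meet $G$. Otherwise it would contain
the far part of $E_-$, the function $g$ would be constant there, and the minimum
would be attained. This geodesic, reversed, is incident.

(b) Let $[v,v']$ be short. By Lemma~1, the part of the incident geodesic before $v$
is straight and lies outside $\Pi$. Its direction is positive, so the angles at
$v$ are $\pi+\pi/N$. It starts at a point $w$ of $E_-$ or $E_+$, possibly at
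infinity. Suppose that $w\in E_-$, and that $v$ is on the left of $G$.

This part of the geodesic, the segment $[w,v_-]$, and some number $s\geq1$ of
consecutive sides of $\Pi$ leading from $v_-$ to $v$, bound a flat polygon outside
$\Pi$. Its angles, divided by $\pi$, are
$$\frac{k-1}N\ \mbox{ at }w,\qquad\frac1N+\frac{\ell+1}d\ \mbox{ at }v_-,\qquad
1+\frac1N-\frac td\ \mbox{ at }v,$$
and $1+2/N+2/d$ at the other $s-1$ vertices. Here $\pi t/d$ is the angle between
$[v,v']$ and a side of $\Pi$, so $t$ is an integer and $t\leq d-2$. The sum of
these $s+2$ numbers is $s$. This gives $t=d(k+j)/N+\ell+j$ with $j=2s-1$. If
$w\in E_+$, replace $k$ by $N-k$. If $v$ is on the right of $G$, replace $\ell$ by
$d-\ell$. \hfill$\Box$
\vspace{.1in}

We turn to the differential equation. For $R\geq1$ put $h=R^{-\kappa}$,
$Y(z)=y(Rz)$ and $D=d/dz$. Then (\ref{eq}) becomes
\begin{equation}\label{sc}
(hD)^NY+\sum_{j=1}^{N-1}\epsilon_j(z,h)(hD)^jY=QY,
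\end{equation}
where
\begin{equation}\label{Q}
Q=(-1)^kR^{-d}(\lambda-P(Rz)),\qquad
|\epsilon_j|\leq CR^{-1/N}(1+|z|)^{(d(N-j)-1)/N}.
\end{equation}
From now on the $p_j$, and hence the $\epsilon_j$, are fixed. We regard $Q$ in
(\ref{sc}) as a free parameter, which runs over the polynomials with the same
leading term as $Q_0$. Write $\Y=(Y,hDY,\ldots,(hD)^{N-1}Y)$, and denote the local
branches of $Q^{1/N}$ by $q_\nu$. The next lemma is standard, see \cite{Wasow}; we
recall the proof because we need the dependence on $Q$.

\begin{stm}{Lemma 3}
Let $Q^*(p)\neq0$. For small $h$ and for $Q$ in a neighborhood of $Q^*$, equation
$(\ref{sc})$ has a basis of solutions $\psi_\nu$, holomorphic in $Q$, such that
$$(hD)^j\psi_\nu=(q_\nu^j+o(1))\exp\left(\frac1h\int_p^z(q_\nu+o(1))dt\right),
\qquad0\leq j<N,$$
as $h\to0$, uniformly in $Q$ and in $z$ from a neighborhood of $p$.
\end{stm}

\pf{Proof} We have $h\Y'=A\Y$, where the companion matrix $A$ tends to a matrix with
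the simple eigenvalues $q_\nu$. Diagonalize $A$ by its Vandermonde matrix, and remove
the resulting off-diagonal terms by a substitution ${\rm Id}+O(h)$. This gives
$w'=(h^{-1}{\rm diag}(\tilde q_\nu)+K)w$, where $\tilde q_\nu\to q_\nu$ and $K=O(h)$
are holomorphic in $(z,Q)$. Take a small thin rhombus centered at $p$, such that the
forms $\Ree((q_j-q_\nu)dz)$, $j\neq\nu$, do not vanish on the segments that join its
acute vertices to its points. Put $w=X\exp(h^{-1}\int_p^z\tilde q_\nu)$, where
$$X_j(z)=\delta_{j\nu}+\int_{z_j}^z
\exp\left(\frac1h\int_t^z(\tilde q_j-\tilde q_\nu)\right)(KX)_j(t)\,dt,$$
and $z_j$ is an acute vertex for which the exponential has modulus at most~$1$.
The integral operator has norm $O(h)$, so iteration gives a holomorphic solution
with $X_j=\delta_{j\nu}+O(h)$. \hfill$\Box$
\vspace{.05in}

Consider a sequence of non-zero solutions of (\ref{sc}), with $h\to0$ and with $Q$
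tending to a polynomial with simple zeros. The functions $h\log\|\Y\|$ are
uniformly Lipschitz on compact sets. So if they are bounded at one point, a
subsequence converges locally uniformly. Such a limit $U$ is called a
{\em limit function}. Its metric is that of the limit polynomial.

Near a regular point $p$ write $Y=\sum b_\nu\psi_\nu$, and pass to a subsequence on
which $h\log|b_\nu|\to\beta_\nu\in[-\infty,\infty)$. By Lemma~3,
\begin{equation}\label{max}
U(z)=\max_\nu\left(\beta_\nu+\Ree\int_p^zq_\nu\,dt\right).
\end{equation}
Each term is affine in $\zeta$, and its gradient is the unit vector of the positive
direction $q_\nu dz>0$. So $U$ is $1$-Lipschitz, and convex on straight segments.
Where $U$ is locally affine, one term dominates, and $h\log|Y|\to U$ locally
uniformly. This happens almost everywhere. As the functions $h\log|Y|$ are
subharmonic and locally bounded above, they converge to $U$ in $L^1_{\rm loc}$
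\cite[Theorem 4.1.9]{Hor}.

By the {\em slope} of $U$ we mean its one-sided derivative with respect to $s$. A
positive direction at a point is {\em active} if the slope in it equals $1$. By
convexity the slope then remains $1$ up to the next turning point. In (\ref{max}),
the direction of $q_\nu$ is active at $p$ exactly when $\beta_\nu=U(p)$.

\begin{stm}{Lemma 4}
{\rm(a)} At every point, the slope of $U$ in a direction $e$ is $\cos\phi$, where
$\phi$ is the angle from $e$ to the nearest active direction, and $\phi\leq\pi$.

{\rm(b)} At a turning point at least two directions are active.

{\rm(c)} Let $U$ have constant slope $\cos\phi$, $0\leq\phi\leq\pi$, on a closed
straight segment. If the direction at the angle $\phi$ to the segment, on a given
side, is active at one of its points, then it is active at all of them.
\end{stm}

\pf{Proof} On a set isometric to a Euclidean convex region, with no turning points in
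its interior, $U$ is convex and its gradient takes finitely many values. So there it
is the maximum of finitely many affine functions whose gradients are positive unit
vectors. Applied to a thin rectangle on the given side of the slightly prolonged
segment, this proves (c).

At regular points (a) follows from (\ref{max}). At a turning point, let $g(\vartheta)$
be the slope in the direction $\vartheta$, measured from a positive direction.
Considering half-discs, we see that on every arc of length $\pi$ the function $g$ is a
maximum of functions $\cos(\vartheta-\vartheta_0)$ with $\vartheta_0\in(2\pi/N)\Z$. If
$\vartheta_0$ is active, it follows that $g\geq\cos(\vartheta-\vartheta_0)$ for
$|\vartheta-\vartheta_0|\leq\pi$. Conversely, let $g=\cos(\vartheta-\vartheta_0)$ near
$\vartheta_1$, where we may assume $|\vartheta_0-\vartheta_1|\leq\pi$. Then
$g\geq\cos(\vartheta-\vartheta_0)$ for $|\vartheta-\vartheta_1|\leq\pi$, so $\vartheta_0$
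is active. This proves (a) for all but finitely many directions, and by continuity for
all. Since the cone angle exceeds $2\pi$, (b) follows from (a). \hfill$\Box$
\vspace{.05in}

Let a straight segment arrive at a turning point $v$. The directions in which it can be
continued as a geodesic form an arc $J$ of length $2\pi/N$. Let $J_\phi$ be this arc
enlarged by $\phi$ at each end.

\begin{stm}{Lemma 5}
Suppose that $U$ arrives at $v$ with the slope $\cos\phi$, and has the slope $\cos\phi'$
in a direction $e\in J$, where $\phi,\phi'\in[0,\pi]$. Then all active directions at $v$
lie in $J_\phi$, one end of $J_\phi$ is active, and
$$\phi'\leq\phi+\pi/N.$$
In the case of equality, $e$ is the middle of $J$, and the active directions are exactly
the two ends of $J_\phi$.
\end{stm}

\pf{Proof} The slope in the backward direction is $-\cos\phi$, so the active direction
nearest to it is at the angle $\pi-\phi$. This gives the first two statements. Let $e$
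divide $J$ into parts $\omega$ and $\omega'$, and suppose that $\phi'\geq\phi+\pi/N$. Then
the angle from $e$ to an active direction belongs to $[\phi+\pi/N,\phi+\omega]$ on one
side, or to $[\phi+\pi/N,\phi+\omega']$ on the other. Each interval contains at most one
positive direction, so both are non-empty by Lemma~4(b). As $\omega+\omega'=2\pi/N$, we get
$\omega=\omega'=\pi/N$, and each interval is a single active direction. \hfill$\Box$
\vspace{.05in}

Next we pass to the limit in the boundary conditions. Let $V(\theta,\sigma)$ be the space
of solutions of (\ref{sc}) with
$\limsup_{r\to\infty}\kappa hr^{-\kappa}\log|Y(re^{i\theta})|\leq\sigma$.

\begin{stm}{Lemma 6}
The space $V(\theta,\sigma)$ depends holomorphically on $Q$. Its dimension is the number of
roots of
\begin{equation}\label{xi}
\xi^N=(-1)^{k+\ell+1}i^de^{i(N+d)\theta}
\end{equation}
with $\Ree\xi\leq\sigma$. A limit function of solutions from $V(\theta,\sigma)$ satisfies
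$U(re^{i\theta})\leq(\sigma+o(1))r^\kappa/\kappa$, and has slope at most $\sigma$ along every
straight ray of direction $\theta$.
\end{stm}

\pf{Proof} This is the usual argument for exponential dichotomies. On $z=re^{i\theta}$ use
the variable $t=r^\kappa/(\kappa h)$ and the unknowns $(e^{i\theta}r^{-d/N})^j(hD)^jY$. After a
constant linear substitution we get $dw/dt=(\Xi+K)w$, where $\Xi$ is diagonal with the entries
(\ref{xi}). By (\ref{Q}), $\|K\|\leq Cr^{-1/N}$ for $r\geq1$, uniformly for $h\leq1$ and
bounded $Q$. Write $w=(w_1,w_2)$, where $w_1$ consists of the components with
$\Ree\xi>\sigma$, and let $\sigma_1$ be the least of these real parts. In Euclidean norms,
\begin{align*}
(\log\|w_1\|)'_t&\geq\sigma_1-2\|K\|&&\mbox{when }\|w_1\|\geq\|w_2\|,\\
(\log\|w_2\|)'_t&\leq\sigma+2\|K\|&&\mbox{when }\|w_1\|\leq\|w_2\|.
\end{align*}
Choose $r_0$ so that $4\|K\|<\sigma_1-\sigma$ for $r\geq r_0$. Then the cone
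$\|w_1\|\geq\|w_2\|$ is invariant. Comparison with the constant coefficient equation gives
$\|w(t)\|\leq C\max_{[t,t+1]}|Y|$ for large $t$. Hence a non-zero solution belongs to
$V(\theta,\sigma)$ if and only if it stays outside the cone for all $r\geq r_0$.

The solutions with $w_1=0$ at $r=T$ form at $r_0$ a graph $w_1=M_Tw_2$, with
$\|M_T\|\leq1$ and $M_T$ holomorphic in $Q$. By Montel's theorem a subsequence converges as
$T\to\infty$. The limit graph lies in $V(\theta,\sigma)$, and equals it because a larger
subspace would meet the cone. This proves the first two statements. Integrating the second
inequality above and letting $h\to0$, we get the bound for $U(re^{i\theta})$. Since $U$ is
$1$-Lipschitz, $U\leq(\sigma+o(1))s$ on a straight ray of direction $\theta$. Convexity gives the
bound for the slope. \hfill$\Box$
\vspace{.05in}

Put $V_\pm=V(\theta_\pm,\pm\cos(\pi(k\pm1)/N))$. The right side of (\ref{xi}) is $(-1)^{k+1}$ for
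$\theta_+$ and $(-1)^{N+k+1}$ for $\theta_-$. So $\dim V_+=N-k$ and $\dim V_-=k$. The rescaled
eigenfunctions are the non-zero elements of $V_+\cap V_-$.

\begin{stm}{Lemma 7}
Let $U$ be a limit function of solutions from $V_+\cap V_-$, with $Q\to Q_\alpha$. Then
$Q_\alpha=Q_0$, and $U-f$ is constant on $G$. At each point of $G$, the directions at the angle
$\chi$ to $G$ on both sides are active.
\end{stm}

\pf{Proof} Both arcs between $\theta_-$ and $\theta_+$ exceed $\pi N/(N+d)=\pi/\kappa$. By $(*)$,
the metric of $Q_\alpha$ has a geodesic going from the direction $\theta_-$ to the direction
$\theta_+$. Write the slope of $U$ along it as $\cos\phi$, $0\leq\phi\leq\pi$. By Lemma~6,
$\phi\leq\pi(k-1)/N$ on the initial ray, and $\phi\geq\pi(k+1)/N$ on the final ray. So $\phi$ has to
increase by at least $2\pi/N$.

On straight pieces $\phi$ does not increase, by convexity. There are at most two turning points
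on the geodesic, and at each of them $\phi$ increases by at most $\pi/N$. Hence there are exactly two,
equality holds in Lemma~5 at both, and $\phi$ equals $\pi(k-1)/N$, $\pi k/N$, $\pi(k+1)/N$ on the three
pieces. In particular the geodesic is of the kind described in Lemma~1(b). Comparing directions we find
$\psi=-\pi/2$ and $m=\ell$. So $v_\pm$ are zeros of $Q_\alpha$, whence $Q_\alpha=Q_0$ and the geodesic is
$G$. The last statement follows from the case of equality in Lemma~5 and from Lemma~4(c). \hfill$\Box$
\vspace{.05in}

At the end $v'$ of a short exceptional line, the middle of the arc $J$ is a positive direction. We call
it {\em central}.

\begin{stm}{Lemma 8}
Let $U$ be as in Lemma~$7$, normalized so that $U=f$ on $G$.

{\rm(a)} We have $U\leq u$, with equality outside the shadows. On a short exceptional line $[v,v']$ the
slope of $U$ is $\cos(\pi/N)$, and the only active directions at $v$ are the two adjacent to this line.

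{\rm(b)} Suppose that all central directions are active. Then $U=u$ in $\C$, and $du=F$ along all incident
geodesics. Moreover, $u$ is locally affine in $\Omega$, and $(2\pi)^{-1}\Delta u$ is the measure
$\pi^{-1}\sin\chi\,ds$ on $E$.
\end{stm}

\pf{Proof} The ratio $F/ds$ is the cosine of the angle to the nearest positive direction. So $dU\leq F$
and $U\leq u$. Equality holds at $z$ if $dU=F$ on some curve from $G$ to $z$.

Follow an incident geodesic. On its first straight piece the slope is $1$, by Lemma~7, or by Lemma~6 if it
comes from infinity. Suppose that it arrives at a turning point with the slope $\cos\phi$, where
$\phi<\pi/N$. The arc $J_\phi$ is shorter than $4\pi/N$, and one of its ends is positive. So it contains just
two positive directions, both are active, and every direction of $J$ is within $\pi/N$ of one of them. By
convexity, $dU=F$ on the next straight piece. Its slope is $\cos\phi'$ with $\phi'\leq\pi/N$, and
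$\phi'=\pi/N$ exactly when this piece is an exceptional line.

The only other case is the arrival along a short exceptional line. Then $\phi=\pi/N$, both ends of $J_\phi$
are active by Lemma~4(c), and the geodesic continues into a shadow. Every direction of $J$ is within $\pi/N$
of the central one. So if the central direction is active, we again have $dU=F$ on the next piece.

If the geodesic comes from infinity, its far part and $E_-$ (or $E_+$) bound a flat half-strip. By Lemma~6,
$U$ is affine there, with the gradient parallel to the sides. We replace the far part by a segment which
starts on $G$ and crosses the half-strip at an angle less than $\pi/N$ to the gradient; on it $dU=F$. Together
with Lemma~2(a), this proves (a) and the first two statements of (b).

Under the assumption of (b), both positive directions adjacent to an exceptional line are active at its
initial point, hence along it. So on each line of $E$ and on $G$, the directions at the angle $\chi$ are active.
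At regular points of these lines no others are active, because the slope is constant. The jump of the normal
derivative is therefore $2\sin\chi$. At any other regular point an incident geodesic arrives with a slope
$\cos\phi$, $\phi<\pi/N$. All active directions lie within $\phi$ of it, so there is only one, and $u$ is affine
near this point. Finally, $\Delta u$ has no atoms since $u$ is continuous. \hfill$\Box$
\vspace{.1in}

It remains to count the eigenvalues, and to show that central directions are usually active. Both facts come
from a quantization condition.

Let $L=[v,v']$ be an oriented chord of $\Pi$ for $Q_0$ which makes the angle $\phi=\pi m/N$, $0<m<N$, with a
positive direction on each side. We call these two directions {\em middle}, and denote their branches by
$q_\pm$, so that $q_\pm dz=e^{\pm i\phi}ds$ on $L$. At interior points of $L$, the positive directions at smaller
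angles to $L$ are {\em fast}, and those at larger angles are {\em slow}. We identify a solution with its vector of
coefficients in the basis of Lemma~3 at the midpoint $p$ of $L$:
$$b=(b_>,b_+,b_-,b_<),\qquad b_>\in\C^{m-1}\mbox{ (fast)},\quad b_<\in\C^{N-m-1}\mbox{ (slow)}.$$
At $v$, the $N-m$ positive directions at angles greater than $\phi$ to $L$ are called {\em outer}. We shall use the
following observation.

\vspace{.05in}\noindent
$(**)$ If a limit function has no active outer direction at $v$, then no slow direction is active at $p$. If in
addition no fast direction is active at $p$, then both middle directions are active at $p$.
\vspace{.05in}

Indeed, the slope along $L$ is at least $\cos\phi$ at $v$, hence on $[v,p]$. This excludes the slow directions. Under
the second assumption the slope equals $\cos\phi$ on $[v,p]$. Then only the middle directions can be active at $v$,
and Lemma~4(b),(c) applies.

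Let $W=W(h,Q)$ be a family of $m$-dimensional spaces of solutions, defined for small $h$ and holomorphic in $Q$ in a
fixed neighborhood of $Q_0$. We say that $W$ is {\em attached} to $v$ if no limit function of solutions from $W$, with
$Q\to Q_0$, has an active outer direction at $v$. Reversing $L$, we obtain the notions of outer directions at $v'$
and of a family $W'$, of dimension $N-m$, attached to $v'$. For $Q$ near $Q_0$ put
$$S(Q)=\frac1i\int_{v(Q)}^{v'(Q)}(q_+-q_-)dz,$$
where $v(Q),v'(Q)$ are the zeros of $Q$ near $v,v'$. Thus $S(Q_0)=2|L|\sin\phi$.

\begin{stm}{Lemma 9}
Let $W,W'$ be attached to $v,v'$. On a ball centered at $Q_0$ there are holomorphic functions $S_h$, converging
uniformly to $S$ as $h\to0$, with the following properties for small $h$.

{\rm(a)} $\dim W\cap W'$ is $1$ if $S_h(Q)\in2\pi h\Z$, and $0$ otherwise.

{\rm(b)} Let $\delta>0$. If along a sequence $h\to0$, $Q\to Q_0$ there are unit vectors $b$ within $e^{-2\delta/h}$ of both
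$W$ and $W'$, then eventually $S_h(Q)$ is within $e^{-\delta/h}$ of $2\pi h\Z$.
\end{stm}

\pf{Proof} {\em Step 1.} For $b\in W$ we have
\begin{equation}\label{est}
\|b_<\|\leq e^{-5\eta/h}\|b\|,\qquad\|b\|\leq e^{\varepsilon/h}\|(b_>,b_\pm)\|\quad\mbox{for each sign}.
\end{equation}
Here $\eta>0$ is a constant, $\varepsilon>0$ is arbitrary, and $h$ and $Q-Q_0$ are small enough, depending on
$\varepsilon$. Indeed, a failure of either inequality would produce a sequence with $h\to0$, $Q\to Q_0$, whose limit
function contradicts the corresponding part of $(**)$. The same holds for $W'$, with $b_<$ and $b_>$ interchanged. Take
$\varepsilon=\eta$. Counting dimensions, we see that the two spaces are given by equations
\begin{align*}
W:&\quad b_<=A(b_>,b_+),&b_-&=rb_++Bb_>,\\
W':&\quad b_>=A'(b_<,b_+),&b_-&=r'b_++B'b_<.
\end{align*}
The coefficients are holomorphic in $Q$. The linear maps $A,A'$ have norms at most $e^{-4\eta/h}$, while
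$r^{\pm1},r'^{\pm1},B,B'$ are bounded by $e^{\eta/h}$. The two equations on the left express $b_<,b_>$ as
$O(e^{-4\eta/h})b_+$. The other two then become $b_-=\tilde rb_+$ and $b_-=\tilde r'b_+$, where $\tilde r\sim r$ and
$\tilde r'\sim r'$. Define $S_h$ by
$$e^{iS_h/h}=\tilde r'/\tilde r,\qquad|\Ree(S_h-S)(Q_0)|\leq\pi h.$$
Then (a) holds. In the situation of (b) we may let $\varepsilon\to0$ in (\ref{est}). All the equations then hold with
errors $e^{-(2\delta-o(1))/h}$. Hence $|b_+|\geq e^{-o(1/h)}$ and $|\tilde r'/\tilde r-1|\leq e^{-(2\delta-o(1))/h}$, which
gives (b).

{\em Step 2.} We prove that $S_h\to S$. If $Q^*$ is close enough to $Q_0$, then limit functions of solutions from $W$ with
$Q\to Q^*$ also have no active outer direction at $v(Q^*)$. Otherwise a diagonal sequence would give a limit function at
$Q_0$ with slope $1$ on a segment issuing from $v$ in an outer direction.

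Let $Q\to Q^*$, and take the solutions from $W$ with $b_>=0$, $b_+=1$, so that $b_-=r$. The straight segment from $v(Q^*)$
which is close to $L$ and bisects the middle directions passes through a point $p'$ near $p$, where (\ref{max}) is valid. No
fast direction is active at $p'$. By $(**)$ applied to $[v(Q^*),p']$, both middle terms of (\ref{max}) are equal at $p'$.
Since $\Ree((q_+-q_-)dz)=0$ on this segment,
$$h\log|r|\to\Ree\int_p^{p'}(q_+-q_-)dz=\Ree\int_p^{v(Q^*)}(q_+-q_-)dz.$$
The same holds for $r'$ and $v'$. So ${\rm Im}\,S_h\to{\rm Im}\,S$ locally uniformly near $Q_0$. By our normalization,
$S_h\to S$ uniformly on a smaller ball. \hfill$\Box$

\pf{Proof of Theorem 1} For a sequence of eigenvalues $\lambda\to\infty$ with $\arg\lambda\to\alpha$, take
$R=|\lambda|^{1/d}$. Then $Q\to Q_\alpha$ in (\ref{Q}), so $e^{i\alpha}=1$ by Lemma~7. In particular not every $\lambda$ is an
eigenvalue. By Lemma~6 with $h=1$, the eigenvalues are locally the zeros of a holomorphic determinant, so they form a discrete
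set.

Take $L=E_0$ and $m=k$. By Lemma~6, a limit function of solutions from $V_-$ arrives at $v_-$ along $E_-$ with a slope at least
$\cos(\pi(k-1)/N)$. By Lemma~5 its active directions at $v_-$ are within $\pi k/N$ of $E_0$. Thus $V_-$ is attached to $v_-$, and
in the same way $V_+$ is attached to $v_+$. We apply Lemma~9 to these families. Here
$$S(Q_0)=4I\sin(\pi k/N)\sin(\pi\ell/d)=2\pi/c.$$
Put $\lambda=R^d\tau$ in (\ref{Q}). By homogeneity, $S_h(Q)\to2\pi\tau^\rho/c$ as $R\to\infty$, uniformly with derivatives for
$\tau$ near $1$. So near $\tau=1$ the function $S_h$ is univalent, it covers a fixed neighborhood of $2\pi/c$, and the derivative of
$S_h/h$ with respect to $\lambda^\rho=\tau^\rho/h$ is $2\pi/c+o(1)$. The eigenvalues in this region are the points where
$S_h/h\in2\pi\Z$, and their eigenspaces are one-dimensional. Since this holds for all large $R$, the theorem follows.
\hfill$\Box$
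\vspace{.05in}

For a general chord $L$ as above, attached families can be constructed locally.

\begin{stm}{Lemma 10}
There is a family $W$ attached to $v$ with the following property. Suppose that solutions with $\|b\|=1$, $h\to0$, $Q\to Q_0$ have a
limit function with the constant slope $\cos\phi$ on $L$ and with no active outer direction at $v$. Then they are eventually within
$e^{-2\delta/h}$ of $W$, for some $\delta>0$.
\end{stm}

\pf{Proof} Take points $z_1,\ldots,z_{N-m}$ at a small distance $\varepsilon$ from $v$ in the outer directions, and put
$\gamma=\varepsilon-\frac12|L|\cos\phi$. Expand $Y$ in the basis of Lemma~3 at $z_j$. Let $\Lambda_j(Y)$ be $e^{-\gamma/h}$ times the
coefficient that corresponds to the direction of $[v,z_j]$. For any sequence with a limit function $U$,
\begin{equation}\label{La}
\limsup h\log|\Lambda_j(Y)|\leq U(z_j)-\gamma\leq U(v)+\tfrac12|L|\cos\phi.
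\end{equation}
If the $j$-th outer direction is active, the limit exists and both inequalities are equalities. If it is not active, the second
inequality is strict. Let $\Lambda=(\Lambda_j)$ and $W=\ker\Lambda$. Limit functions of solutions from $W$ have no active outer
direction at $v$.

Consider the space $Z=\{b_>=0,\ b_+=0\}$, of dimension $N-m$. A limit function of unit vectors of $Z$ has $U(p)=0$ and slope at most
$\cos\phi$ on $[v,p]$. So the right side of (\ref{La}) is non-negative. As $b_+=0$, some outer direction is active, by $(**)$. It follows
that $\Lambda|_Z$ is invertible for small $h$ and $Q-Q_0$, and that the norm of its inverse is at most $e^{o(1/h)}$ as $h\to0$,
$Q\to Q_0$. Thus $W$ is holomorphic and $m$-dimensional, and the distance from $Y$ to $W$ is at most $e^{o(1/h)}\|\Lambda(Y)\|$. For the
solutions in the statement, the right side of (\ref{La}) is $0$ and the second inequality is strict. So $\Lambda(Y)$ is exponentially
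small. \hfill$\Box$

\pf{Completion of the proof of Theorem 2} Rescale $y_n$ with $R$ equal to the integer part of $|\lambda_n|^{1/d}$. By Theorem~1,
$R/\lambda_n^{1/d}\to1$, $Q\to Q_0$ and $1/h\sim cn$. Our normalization gives $h\log\|\Y(0)\|\to0$. Hence every subsequence of
eigenfunctions contains a further subsequence with a limit function $U$, and $U(0)=0$. Along it $n^{-1}\log|Y_n|\to cU$ in
$L^1_{\rm loc}$, and locally uniformly where $U$ is locally affine.

If all central directions are active for every such $U$, then Lemma~8(b) gives (\ref{main}), and taking the Laplacian gives the
Corollary. In the non-resonant case there are no central directions, by Lemma~2(b). This proves (a).

To prove (b), suppose that for some $U$ the central direction at the end of a short exceptional line $L=[v,v']$ is not active. For this
chord take $m=1$. The central direction is the only outer direction at $v'$. By Lemma~8(a), $U$ satisfies the assumptions of Lemma~10 at
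both ends of $L$. Let $S_h^*\to S^*$ be the functions of Lemma~9 for $L$ and the two families of Lemma~10. Let $S_h\to S$ be those for
$E_0$ and $V_\mp$. None of these functions of $Q$ depends on $P$. For some $\delta>0$ and infinitely many integers $R$, Lemma~9 gives
\begin{equation}\label{two}
S_h(Q)\in2\pi h\Z,\qquad\dist(S_h^*(Q),2\pi h\Z)\leq e^{-\delta/h},
\end{equation}
where $Q$ is the polynomial (\ref{Q}) of an eigenvalue, and the distance is the usual one in $\C$.

Regard this $Q$ as a function of $\tau=R^{-d}\lambda$ and $x=R^{1-d}a_1$. Along our sequence $(\tau,x)\to(1,0)$. As $R\to\infty$, the maps
$(\tau,x)\mapsto(S_h,S_h^*)$ converge uniformly near $(1,0)$. The components of the limit are non-zero constant multiples of the integrals
$$T=\int\left(\tau-xz-(-1)^\ell(iz)^d\right)^{1/N}dz$$
between the corresponding zeros. Let $w,w'$ be the ends of one of the two chords; they lie on the unit circle. Differentiating, and replacing
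the chord by two radii, we find at $(1,0)$
$$T_\tau=I_0(w'-w),\qquad T_x=-I_1(w'^2-w^2),\qquad I_j=\frac1N\int_0^1t^j(1-t^d)^{1/N-1}dt>0.$$
So the Jacobian of the limit map vanishes only if $v+v'=v_-+v_+$. Two different pairs of points of the unit circle have the same sum only if
both pairs are antipodal. Then $L$ and $E_0$ would both pass through $0$, whereas $L$ does not meet $G$. Thus the Jacobian is not zero, and for
large $R$ our maps are uniformly bi-Lipschitz on a fixed ball centered at $(1,0)$.

Consequently, the solutions of (\ref{two}) in this ball are covered by $O(h^{-2})$ sets of diameter $O(e^{-\delta/h})$. So for infinitely many
$R$, the number $a_1$ lies in a union of $O(R^{2\kappa})$ discs of radii $O(R^{d-1}\exp(-\delta R^\kappa))$. These discs do not depend on $a_1$.
For each $t>0$ the sum of the $t$-th powers of their radii, over all large integers $R$, is finite. Hence such $a_1$ form a set of Hausdorff
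dimension zero. We take the union over the finitely many $L$ and over rational $\delta>0$. This proves the first statement of (b).

In particular, $u$ has the properties listed in Lemma~8(b) in the resonant case too. The second statement now follows from Lemma~8(a), since the
origin lies outside the shadows. \hfill$\Box$

\pf{Proof of Theorem 3} We first take $h=1$. Here $\kappa=3$, and an eigenfunction $y$ belongs to $V(-3\pi/4,-1)\cap V(-\pi/4,0)$. The bilinear form
$$[y,g]=y'''g-y''g'+y'g''-yg'''$$
is constant and non-degenerate on solutions. If $\theta$ is an odd multiple of $\pi/4$, the roots of (\ref{xi}) are $\pm1,\pm i$, so
$\dim V(\theta,0)=3$. By the proof of Lemma~6, derivatives of solutions obey the same growth bounds as the solutions. Letting $z\to\infty$ on the ray
$\arg z=\theta$, and comparing dimensions, we obtain
$$V(\theta,0)=\ker[\,\cdot\,,g]\qquad\mbox{for }0\neq g\in V(\theta,-1).$$
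The functions $g_\pm(z)=y(\pm iz)$ solve the same equation as $y$, with $g_-\in V(-\pi/4,-1)$ and $g_+\in V(3\pi/4,-1)$. Evaluation at the origin gives
$$[y,g_\pm]=(1\pm i)\left(y(0)y'''(0)-y'(0)y''(0)\right).$$
As $[y,g_-]=0$, also $[y,g_+]=0$. So every eigenfunction satisfies a third boundary condition, $y\in V(3\pi/4,0)$. By Lemma~6, every limit function of
eigenfunctions satisfies $U(re^{3\pi i/4})\leq o(r^3)$.

On the other hand, the direction $3\pi/4$ is at an angular distance more than $\pi/3$ from both $\theta_\pm$. By $(*)$, an incident geodesic leading to
$re^{3\pi i/4}$ meets a fixed compact set. Along it $du=F\geq ds/\sqrt2$, so $u(re^{3\pi i/4})\geq r^3/5$ for large $r$. Normalize $U$ as in Lemma~8. Then
$u-U$ is non-negative, vanishes on $G$, and is not identically zero. Such a function is not harmonic, so $\Delta U\neq\Delta u$. Every subsequential limit of
$\mu_n$ has the form $c\,\Delta U/(2\pi)$, and therefore differs from $\mu$. \hfill$\Box$
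\vspace{.1in}

{\em Remark.} The quadruple in Theorem~3 satisfies (\ref{res}) with $j=k'=\ell'=1$. By Theorem~2(b), adding a term $a_1z$ to the potential restores the limit $\mu$
for almost every $a_1$. We have not proved that every resonant quadruple admits lower order terms for which (\ref{main}) fails.

\end{document}
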